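\documentclass[12pt]{amsart}
\usepackage[a4paper,top=35mm,bottom=30mm,left=30mm,right=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thmA}{Theorem (I)}
\newtheorem*{thmB}{Theorem (II)}
\newtheorem*{thmC}{Theorem (III)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\area}{area}

\title[Planar wings and the monotonicity formula]{Translating solitons with planar wings\\ and the monotonicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gama, Mart\'in and M{\o}ller: a complete, connected, embedded, collapsed translator in $\R^3$ of finite genus and finite entropy, all of whose wings are planar, is a vertical plane.

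The proof compares two bounds for one Gaussian integral centered at depth $R^2$. Planar wings force this integral to be within $o(1/R)$ of the entropy. On a non-flat translator, Huisken's monotonicity formula keeps it at least $c/R$ below the entropy. No decay estimates for the ends are needed.

The same comparison applies to immersed translators whose ends are bounded graphs over vertical planes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surface $\Sigma$ without boundary in $\R^3$ is a \emph{translator} if its mean curvature vector $\vec H=\Delta_\Sigma x$ satisfies
\begin{equation}\label{eq:translator}
\vec H=\ee_3^\perp ,
\end{equation}
so that mean curvature flow moves it upwards at unit speed. It is \emph{collapsed} if it lies between two parallel planes. For $q\in\R^3$ and $\tau>0$ we write
\[
\rho_{q,\tau}(x)=\frac{1}{4\pi\tau}\,e^{-|x-q|^2/4\tau},
\qquad
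F(q,\tau)=\int_\Sigma\rho_{q,\tau}\,dA .
\]
The \emph{entropy} of $\Sigma$ is $\lambda(\Sigma)=\sup_{q,\tau}F(q,\tau)$; see \cite{CM}.

Several theorems say that a translator which resembles a union of planes at infinity is flat. Khan \cite{Khan} proved this for embedded translators with finite total curvature and one end. Lynch--Tinaglia \cite{LT} proved it for translators with finitely many ends, each $C^1$-asymptotic to a vertical plane, using a flux identity that goes back to Neves--Tian \cite{NT}. Han \cite{Han} has recently treated finite total curvature in all dimensions $n\ge2$ and all codimensions, and Miura--Rupp \cite{MR} obtained rigidity under a finite calibration energy hypothesis.

For collapsed embedded translators of finite genus and finite entropy there is a weaker, topological way to be planar at infinity. Gama--Mart\'in--M{\o}ller \cite{GMM1} showed that outside a large vertical cylinder such a surface splits into finitely many \emph{wings}, each of planar or of grim reaper type, and that the entropy can be computed by counting them. In \cite{GMM3} they proved the following result, settling a conjecture which they attribute to Hoffman--Mart\'in--White \cite{HMW}. Our purpose is to give a simpler proof of it.

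\begin{thmA}[Gama--Mart\'in--M{\o}ller]
Suppose that $\Sigma\subset\R^3$ is a complete, connected, embedded, collapsed translator of finite genus and finite entropy, and that all its wings are planar. Then $\Sigma$ is a vertical plane.
\end{thmA}

\begin{rem}\label{rem:planar}
Let the slab be $\{|x_1|\le a\}$. A wing is \emph{planar} if $x_3$ is unbounded above and below on each curve in which the wing meets a plane $\{x_2=c\}$; see \cite[Definition 7.3]{GMM1} and \cite[Remark 1.1]{GMM3}. We use this condition directly, through the intermediate value theorem.
\end{rem}

Theorem (I) is Theorem \ref{thm:wings} below. The proof in \cite{GMM3} has three stages. The structure theory of \cite{GMM2}, which builds on \cite{GMM1}, shows that the ends are graphs over exterior domains. Barriers, curvature estimates, anisotropic interpolation and a comparison argument then bound the gradients of these graphs by the Green's function of the drift Laplacian. Finally, this decay is inserted into the Neves--Tian identity. We replace all three stages by one inequality, valid for every translator of finite entropy. Here $B_R$ is the ball of radius $R$ about the origin of $\R^3$, and $s_+=\max(s,0)$.

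\begin{thmB}
Let $\Sigma$ be a properly immersed translator in $\R^3$ of finite entropy. If $R\ge1$, $|q+R^2\ee_3|\le R$ and $0<\tau\le R^2$, then
\[
\int_{\Sigma\cap B_R}\Bigl(|\vec H|-\frac2R\Bigr)_+^2\,dA\le 400\,R\,\bigl(\lambda(\Sigma)-F(q,\tau)\bigr).
\]
\end{thmB}

This is Theorem \ref{thm:deficit}. It comes from Huisken's monotonicity formula \cite{Huisken}, by which $F(q+t\ee_3,\tau+t)$ is nondecreasing in $t$. The center of the Gaussian passes the height of the origin at about time $R^2$, when the Gaussian has width of order $R$ and amplitude of order $R^{-2}$. The passage takes time of order $R$, so any fixed region where $\vec H\neq0$ raises $F$ by at least $c/R$.

Theorem (I) follows quickly. If all wings are planar, the count in \cite{GMM1} provides $\lambda(\Sigma)$ wings that project onto the same vertical half-plane. Projection does not increase area, so a Gaussian with $\tau=R^{3/2}$, centered at distance about $R$ inside this half-plane, has $F\ge\lambda(\Sigma)-O(R^{-3/2})$. Hence $\vec H\equiv0$.

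The only results about translators that the proof quotes are properness \cite{Chini} and the basic facts on wings from \cite{GMM1} stated in Theorem \ref{thm:count}. Both also underlie the proof in \cite{GMM3}. It uses nothing from \cite{GMM2} or \cite{GMM3}. In particular, we neither use nor reprove the sharp pointwise decay theorem of \cite{GMM3}, which is of independent interest.

The monotonicity of $F(q+t\ee_3,\tau+t)$ is a standard tool for computing the entropy of translators; see Guang \cite{Guang} and Sun--Wang \cite{SW}. Huisken's formula also enters the blow-down analysis in \cite{NT}. The fact that a translating point spends only time of order $R$ in a ball of radius $R$ is used by Han \cite[Section 2.3]{Han} to prove curvature decay. What we add is the lower bound for the deficit $\lambda(\Sigma)-F$, and its comparison with the area of a projection.

The method also covers ends that are not parallel to one another.

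\begin{thmC}
Let $\Sigma$ be a connected, properly immersed translator in $\R^3$. Suppose that outside a compact set it consists of finitely many ends, each the graph of a bounded smooth function over the complement of a compact subset of a vertical plane. Then $\Sigma$ is a vertical plane.
\end{thmC}

This contains the theorem of \cite{LT}, and for finite entropy it is \cite[Remark 3.5]{GMM3}. Our proof of it does not use the theory of wings.

Section \ref{sec:deficit} proves Theorem (II) and Section \ref{sec:wings} proves Theorem (I). Section \ref{sec:ends}, on Theorem (III), is not needed for either.

\section{A lower bound for the entropy deficit}\label{sec:deficit}

For immersed surfaces, subsets and integrals always refer to the abstract surface, so that area is counted with multiplicity.

\begin{thm}\label{thm:deficit}
Let $\Sigma$ be a properly immersed translator in $\R^3$ of finite entropy. If $R\ge1$, $|q+R^2\ee_3|\le R$ and $0<\tau\le R^2$, then
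\begin{equation}\label{eq:deficit}
\int_{\Sigma\cap B_R}\Bigl(|\vec H|-\frac2R\Bigr)_+^2\,dA\le 400\,R\,\bigl(\lambda(\Sigma)-F(q,\tau)\bigr).
\end{equation}
\end{thm}

We first recall Huisken's formula. For translators its proof is short enough to include.

\begin{lem}[Huisken \cite{Huisken}]\label{lem:huisken}
Let $\Sigma$ be a properly immersed translator with $\sup_{\tau\ge1}F(0,\tau)<\infty$. Given $q\in\R^3$ and $\tau>0$, put $q_t=q+t\ee_3$ and $\tau_t=\tau+t$. Then, for $t\ge0$,
\begin{equation}\label{eq:huisken}
\frac{d}{dt}F(q_t,\tau_t)=\int_\Sigma\Bigl|\vec H+\frac{(x-q_t)^\perp}{2\tau_t}\Bigr|^2\rho_{q_t,\tau_t}\,dA .
\end{equation}
\end{lem}

\begin{proof}
Write $\rho=\rho_{q_t,\tau_t}$, $Y=(x-q_t)/(2\tau_t)$ and $Z=Y+\ee_3$. The Euclidean gradient of $\rho$ is $-\rho Y$. Every vector field $X$ satisfies $\diverg_\Sigma X^\top=\diverg_\Sigma X+\langle\vec H,X\rangle$. Using \eqref{eq:translator}, we get
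\[
\partial_t\rho=\Bigl(\langle Y,Z\rangle-\frac1{\tau_t}\Bigr)\rho,
\qquad
\diverg_\Sigma(\rho Z^\top)=\Bigl(\frac1{\tau_t}-\langle Y^\top,Z\rangle+\langle\ee_3^\perp,Z\rangle\Bigr)\rho .
\]
The sum of these identities is
\[
\partial_t\rho+\diverg_\Sigma(\rho Z^\top)=|Z^\perp|^2\rho=|\vec H+Y^\perp|^2\rho .
\]
All these terms, and $\rho Z^\top$ itself, have Gaussian decay in $x$, locally uniformly in $t$. Moreover $\area(\Sigma\cap B_r)\le4\pi e^{1/4}r^2F(0,r^2)=O(r^2)$ as $r\to\infty$. We may therefore differentiate $F$ under the integral sign. The divergence term integrates to zero, as one sees by multiplying by a cutoff $\chi(|x|/r)$ and letting $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deficit}]
For $x\in B_R$ and $R^2\le t\le R^2+R$ we have
\[
|x-q_t|\le|x|+|q+R^2\ee_3|+(t-R^2)\le3R,
\qquad
R^2\le\tau_t\le3R^2 .
\]
Consequently
\[
\frac{|x-q_t|}{2\tau_t}\le\frac2R,
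\qquad
\rho_{q_t,\tau_t}(x)\ge\frac{e^{-9/4}}{12\pi R^2}\ge\frac1{400R^2}.
\]
Integrate \eqref{eq:huisken} over $0\le t\le R^2+R$. The left side gives at most $\lambda(\Sigma)-F(q,\tau)$. On the right the integrand is nonnegative, so we may keep only $x\in B_R$ and $t\ge R^2$. Thus
\[
\lambda(\Sigma)-F(q,\tau)\ge R\cdot\frac1{400R^2}\int_{\Sigma\cap B_R}\Bigl(|\vec H|-\frac2R\Bigr)_+^2\,dA .\qedhere
\]
\end{proof}

\section{Translators whose wings are planar}\label{sec:wings}

To use Theorem \ref{thm:deficit} we need a lower bound for $F(q,\tau)$. It will come from sets of the following kind, which are not required to be graphs.

\begin{dfn}
A Borel set $E\subset\Sigma$ is an \emph{$(a,R)$-sheet at $q\in\R^3$} if there is a plane $P$ through $q$ such that $E$ lies within distance $a$ of $P$, and the orthogonal projection of $E$ to $P$ contains the open disk of radius $R/2$ about $q$.
\end{dfn}

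\begin{prop}\label{prop:sheets}
Let $\Sigma$ be a connected, properly immersed translator with $\lambda(\Sigma)\le N$, where $N$ is an integer, and let $a>0$. Suppose that for every large $R$ there are a point $q$ with $|q+R^2\ee_3|\le R$ and $N$ pairwise disjoint $(a,R)$-sheets at $q$. Then $\Sigma$ is a vertical plane.
\end{prop}

\begin{proof}
Let $E$ be one of the sheets, $\Pi$ the projection to its plane $P$, and $D\subset P$ the disk that it covers. On $E$ we have $|x-q|^2\le a^2+|\Pi(x)-q|^2$. The Jacobian of $\Pi|_\Sigma$ is at most $1$, so the area formula gives
\[
\int_E\rho_{q,\tau}\,dA
\ge e^{-a^2/4\tau}\int_D\rho_{q,\tau}(y)\,dy
=e^{-a^2/4\tau}\bigl(1-e^{-R^2/16\tau}\bigr)
\ge1-\frac{a^2}{4\tau}-e^{-R^2/16\tau}.
\]
Take $\tau=R^{3/2}$ and sum over the $N$ sheets. Since $\lambda(\Sigma)\le N$, inequality \eqref{eq:deficit} yields
\[
\int_{\Sigma\cap B_R}\Bigl(|\vec H|-\frac2R\Bigr)_+^2\,dA
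\le400N\Bigl(\frac{a^2}{4\sqrt R}+R\,e^{-\sqrt R/16}\Bigr).
\]
As $R\to\infty$, the right side tends to $0$ and the left side increases to $\int_\Sigma|\vec H|^2\,dA$. Hence $\vec H\equiv0$.

By \eqref{eq:translator}, a local unit normal $\nu$ then satisfies $\langle\nu,\ee_3\rangle\equiv0$. Differentiating shows that the shape operator annihilates the tangent vector $\ee_3$. Being symmetric and trace-free, it vanishes. As $\Sigma$ is complete and connected, it is a vertical plane.
\end{proof}

A complete translator of finite entropy is proper \cite{Chini}. The remaining facts that we need are those which define and count the wings.

\begin{thm}[{\cite[Theorem 1.4 and Sections 4, 7, 8]{GMM1}}]\label{thm:count}
Let $\Sigma$ be a complete, connected, embedded, collapsed translator of finite genus and finite entropy. After a rotation about the $x_3$-axis, $\Sigma\subset\{|x_1|\le a\}$ for some $a>0$, and the following hold for $s>0$ large.
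\begin{enumerate}
\item The set $\Sigma\cap\{|x_2|\ge s\}$ has finitely many components, called wings. A right wing meets every plane $\{x_2=c\}$ with $c>s$, and a left wing meets every such plane with $c<-s$.
\item Each wing is either planar or of grim reaper type. If $\omega_P$ and $\omega_G$ are the numbers of wings of the two types, then
\begin{equation}\label{eq:count}
\lambda(\Sigma)=\tfrac12(\omega_P+2\omega_G).
\end{equation}
\end{enumerate}
\end{thm}

We are ready for Theorem (I).

\begin{thm}\label{thm:wings}
A complete, connected, embedded, collapsed translator $\Sigma$ of finite genus and finite entropy, all of whose wings are planar, is a vertical plane.
\end{thm}

\begin{proof}
Take $a$ and $s$ as in Theorem \ref{thm:count}. After a half-turn about the $x_3$-axis if necessary, at least half of the wings are right wings. Call the right wings $E_1,\dots,E_N$. Since $\omega_G=0$, formula \eqref{eq:count} gives $\lambda(\Sigma)\le N$.

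For each $i$ and each $c>s$, the slice $E_i\cap\{x_2=c\}$ contains a connected curve on which $x_3$ is unbounded above and below (Remark \ref{rem:planar}). On this curve $x_3$ takes every real value. Therefore the projection of $E_i$ to $P=\{x_1=0\}$ contains the half-plane $P\cap\{x_2>s\}$.

For $R>2s$, this half-plane contains the disk of radius $R/2$ about
\[
q=(0,R,-R^2).
\]
So $E_1,\dots,E_N$ are disjoint $(a,R)$-sheets at $q$, and Proposition \ref{prop:sheets} applies.
\end{proof}

\begin{rem}
Embeddedness and finite genus were used only to invoke Theorem \ref{thm:count}. We also note that the classification of collapsed translators with $\lambda<3$ in \cite[Section 4]{GMM3} depends on the decay theorem of that paper only through Theorem (I). Thus it no longer requires that decay theorem either.
\end{rem}

\section{Translators with bounded graphical ends}\label{sec:ends}

When $\Sigma$ is made of bounded graphs, the inequality $\lambda(\Sigma)\le N$ can be checked directly. The reason is that a wide Gaussian barely sees the area excess of a bounded translating graph.

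\begin{lem}\label{lem:graph}
Let $P$ be a vertical plane, and let $\Omega\subset P$ be a closed half-plane or the complement of an open disk. Let $u:\Omega\to[-a,a]$ be a smooth function whose graph $E$ satisfies \eqref{eq:translator}. There is $C=C(a,\Omega)$ such that, for all $q\in\R^3$ and $\tau\ge1$,
\[
\int_E\rho_{q,\tau}\,dA\le\int_\Omega\rho_{\bar q,\tau}(y)\,dy+\frac{C}{\sqrt\tau},
\]
where $\bar q$ is the orthogonal projection of $q$ to $P$.
\end{lem}

\begin{proof}
All derivatives are taken in $P$. With $W=\sqrt{1+|\nabla u|^2}$, equation \eqref{eq:translator} reads $\diverg(\nabla u/W)=-\partial_3u/W$. The vector field
\[
V=e^{2u}\Bigl(\frac{\nabla u}{W}+\frac{\ee_3}{2}\Bigr)
\]
satisfies $|V|\le\frac32e^{2a}$. Using $|\nabla u|^2=W^2-1$ and $|\partial_3u|\le W$, we find
\[
\diverg V=e^{2u}\,\frac{W-1}{W}\,\bigl(2W+2+\partial_3u\bigr)\ge e^{-2a}(W-1).
\]
Put $g=\rho_{\bar q,\tau}|_P$. Multiply by $g$, integrate by parts on $\Omega\cap B_r$, and let $r\to\infty$. Since $V$ is bounded, the boundary term on $\partial B_r$ tends to zero, and
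\[
\int_\Omega(W-1)\,g\,dy\le\frac32e^{4a}\Bigl(\int_P|\nabla g|\,dy+\int_{\partial\Omega}g\,d\ell\Bigr)\le\frac C{\sqrt\tau}.
\]
For the last step, the first integral in parentheses equals $\frac12\sqrt{\pi/\tau}$. The second is at most $(4\pi\tau)^{-1/2}$ for a line, and at most $r_0/(2\tau)$ for a circle of radius $r_0$. Finally, $\int_E\rho_{q,\tau}\,dA\le\int_\Omega gW\,dy$, because projection does not increase distances.
\end{proof}

\begin{proof}[Proof of Theorem (III)]
Let $E_1,\dots,E_N$ be the ends. By adding constants to the graph functions, we may take their base planes to contain the $x_3$-axis. By shrinking the ends, we may take each domain to be the complement of an open disk. Let $a$ bound the absolute values of all the graph functions.

The rest of $\Sigma$ is relatively compact, so it contributes at most $C/\tau$ to $F(q,\tau)$. By Lemma \ref{lem:graph},
\begin{equation}\label{eq:large}
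F(q,\tau)\le N+\frac C{\sqrt\tau}\qquad\text{for all }q\in\R^3,\ \tau\ge1 .
\end{equation}
In particular Lemma \ref{lem:huisken} applies. For all $q$ and all $\tau>0$ it gives
\[
F(q,\tau)\le\lim_{t\to\infty}F(q+t\ee_3,\tau+t)\le N .
\]
Thus $\lambda(\Sigma)\le N$. For large $R$, the ends are $N$ disjoint $(a,R)$-sheets at $q=-R^2\ee_3$, and Proposition \ref{prop:sheets} finishes the proof.
\end{proof}

\begin{rem}
Lemma \ref{lem:graph} also gives a proof of Theorem (I) that avoids the entropy formula \eqref{eq:count}. One quotes instead \cite[Proposition 7.4]{GMM1}: for $s$ large, each planar wing is a graph over one of the half-planes $\{x_1=0,\ \pm x_2\ge s\}$. Suppose that there are $N$ right wings and at most $N$ left wings, and let $\tau\ge1$. By Lemma \ref{lem:graph}, the wings together contribute at most $N+C/\sqrt\tau$ to $F(q,\tau)$. By finite entropy and the slab condition, the sets
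\[
\Sigma\cap\{|x_2|\le s,\ k\le x_3\le k+1\},\qquad k\in\mathbb Z,
\]
have uniformly bounded area, so together they contribute at most $C/\sqrt\tau$. This is \eqref{eq:large}, and $\lambda(\Sigma)\le N$ follows as above.
\end{rem}

\end{document}
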